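\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}_1}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}

\title{A Note on the Proof of Large Deviations\\ for Weakly Confined Coulomb Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
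We give a short, self-contained proof of Hardy's large deviation principle for a weakly confined Coulomb gas on the line or in the plane. The lower bound is obtained by pushing apart the points of a single configuration, one coordinate at a time. One compactness lemma gives the upper bound, and an expansion of the energy into squares gives the uniqueness of its minimizer. The proof uses no compactification, entropy, smoothing of measures or potential theory.
\end{abstract}

\section{Introduction and statement of the result}

Let $\Delta=\R$ or $\C$, let $\beta>0$, and let $V:\Delta\to\R$ be continuous. For a configuration $\bx=(x_1,\dots,x_N)\in\Delta^N$, put
\[
D_N(\bx)=\prod_{i<j}|x_i-x_j|^\beta\prod_{i=1}^Ne^{-NV(x_i)},
\qquad \mu_{\bx}=\frac1N\sum_{i=1}^N\delta_{x_i}.
\]
The Coulomb gas is the law $\p_N$ with Lebesgue density $D_N/Z_N$. It exists when $Z_N=\int D_N(\bx)\,d\bx$ is finite. We regard the empirical measure $\mu_{\bx}$ as a random point of $\M(\Delta)$, the space of probability measures on $\Delta$ with the weak topology. Its behavior for large $N$ is governed by the energy
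\[
I_V(\mu)=\iint F_V\,d\mu\,d\mu,\qquad
F_V(x,y)=\frac\beta2\log\frac1{|x-y|}+\frac{V(x)+V(y)}2 .
\]

Ben Arous and Guionnet \cite{BAG} proved a large deviation principle (LDP) for $\mu_{\bx}$ when $\Delta=\R$ and $V$ is quadratic. The books \cite{AGZ,HP} treat potentials that dominate the repulsion at infinity. Hardy \cite{H} reached the borderline case in which the two effects have the same size. We give a simpler proof of his theorem, under the assumptions
\begin{equation}\label{hyp}
\liminf_{|x|\to\infty}\big\{V(x)-\beta\log|x|\big\}>-\infty,
\qquad Z_m<\infty\ \text{ for some } m\ge1 .
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{hyp}. Then $Z_N<\infty$ for all $N\ge m$, and the following hold.
\begin{itemize}
\item[\rm(a)] For every $\alpha\in\R$, the set $\{I_V\le\alpha\}$ is compact in $\M(\Delta)$.
\item[\rm(b)] The infimum of $I_V$ is finite and is attained at exactly one measure $\mu_V^*$.
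\item[\rm(c)] If $\F\subset\M(\Delta)$ is closed, then
\[
\limsup_{N\to\infty}\frac1{N^2}\log\p_N(\mu_{\bx}\in\F)\le I_V(\mu_V^*)-\inf_{\F}I_V .
\]
\item[\rm(d)] If $\Op\subset\M(\Delta)$ is open, then
\[
\liminf_{N\to\infty}\frac1{N^2}\log\p_N(\mu_{\bx}\in\Op)\ge I_V(\mu_V^*)-\inf_{\Op}I_V .
\]
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1.1]{H}. There, the growth condition is imposed with some $\beta'\ge\beta$, $\beta'>1$, in place of $\beta$, and the finiteness of $Z_N$ is part of the definition of the gas. By (a) and (b), the bound in (c) is negative when $\mu_V^*\notin\F$, so the Borel--Cantelli lemma also recovers \cite[Corollary 1.2]{H}.

\begin{corollary}
Under any coupling of the laws $\p_N$, the empirical measures converge almost surely to $\mu_V^*$.
\end{corollary}

\begin{example}\label{ex}\textbf{(Cauchy and spherical ensembles)}
Take $\beta=2$ and $V(x)=\log(1+|x|^2)$. On $\R$ this is the Cauchy ensemble, and \eqref{hyp} holds with $m=1$. On $\C$, the function $D_N$ decays like $|x_1|^{-2}$ in its first variable, so every $Z_N$ is infinite. In the plane, therefore, finiteness of $Z_N$ does not follow from the growth condition of \cite{H} and must be kept as an assumption. The spherical ensemble carries one more factor $(1+|x_i|^2)^{-1}$ per particle and is covered in Section \ref{ref}.
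\end{example}

\begin{remark}\textbf{(Earlier proofs and credits)}
Hardy transports the gas to the Riemann sphere, following \cite{HK}. He estimates the probabilities of small balls of measures there, applies a covering argument, and returns to $\Delta$. He takes strict convexity from \cite{CKL}, and the lower bound from two different constructions, in \cite{AGZ} for $\R$ and in \cite{HP} for $\C$. Bloom, Levenberg and Wielonsky \cite{BLW} extend the theorem by means of Bernstein--Markov inequalities.

The simplest earlier proof we know is that of Garc\'ia-Zelada \cite{GZ}, related to \cite{Be,DLR}. It avoids the sphere and derives a Laplace principle from the variational formula for relative entropy. Its upper bound works with probability measures on $\M(\Delta)$. Its lower bound applies Jensen's inequality to an independent sample; see \cite[Chapter 3]{Se} for a direct version. This requires the sampled measure to have finite entropy. One must therefore also approximate a general measure, in energy, by absolutely continuous ones, which is the role of assumption (A2') in \cite{GZ} and (H3) in \cite{Be}.

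Here we sample from the measure itself, however singular, and keep one good configuration. Lemma \ref{spread} places next to it a cube of configurations in which no mutual distance has decreased. This replaces both the entropy argument and the smoothing. On the line, order-preserving shifts of the quantiles of a measure go back to \cite{BAG}; see the proof of \cite[Theorem 2.6.1]{AGZ}. What we add, and have not found elsewhere, is their use in each coordinate separately, on an arbitrary configuration.

The other ingredients are known ideas in a short form. Truncating the kernel comes from \cite{BAG}. That growth of the kernel as \emph{both} points escape suffices for tightness is in \cite[Proposition 2.2]{GZ}. We combine these two ideas in a deterministic lemma, which gives (a) and the upper bound for all closed sets at once. The identity \eqref{split} is the chordal form of the kernel used in \cite{H,HK}, and proving positivity by a power series is a classical device, see \cite{Sc}.
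\end{remark}

Besides basic integration theory and the Stone--Weierstrass theorem, we use four textbook facts on weak convergence (see, e.g., \cite{D}). The map $\mu\mapsto\mu\otimes\mu$ is continuous. A tight sequence has a convergent subsequence (Prokhorov's theorem). The empirical measures of an i.i.d.\ sequence converge almost surely to its law (the law of large numbers). Finally, the topology is induced by the L\'evy--Prokhorov distance $\rho(\mu,\nu)$, the infimum of the $\varepsilon>0$ such that $\mu(A)\le\nu(A^\varepsilon)+\varepsilon$ for all Borel sets $A$, where $A^\varepsilon$ is the $\varepsilon$-neighborhood of $A$. In particular, $\rho(\mu_{\bx},\mu_{\by})\le\max_i|x_i-y_i|$.

Sections \ref{squares}, \ref{upper} and \ref{lower} deal with convexity, the upper bound and the lower bound. Section \ref{end} assembles the theorem, and Section \ref{gen} records some extensions.

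\section{Proof of Theorem \ref{main}}

By \eqref{hyp}, the continuous function $W(x)=V(x)-\frac\beta2\log(1+|x|^2)$ is bounded below. Adding a constant to $V$ does not affect the theorem, so we assume $W\ge0$.

\subsection{The energy as a sum of squares}\label{squares}

Expanding the squared moduli shows that
\[
K(x,y):=\frac{|1+x\bar y|^2}{(1+|x|^2)(1+|y|^2)}
=1-\frac{|x-y|^2}{(1+|x|^2)(1+|y|^2)} .
\]
Hence $0\le K\le1$ and
\begin{equation}\label{split}
F_V(x,y)=\frac\beta4\log\frac1{1-K(x,y)}+\frac{W(x)+W(y)}2 .
\end{equation}
Thus $F_V$ is continuous with values in $[0,+\infty]$. Since $1-K(x,y)\le(1/|x|+1/|y|)^2$, we also have
\begin{equation}\label{far}
F_V(x,y)\ge k\qquad\text{whenever } |x|,|y|\ge R_k:=2e^{2k/\beta}.
\end{equation}

\begin{lemma}\label{convex}
If $\mu\ne\nu$ have finite energy, then $I_V\big(\frac{\mu+\nu}2\big)<\frac12\big(I_V(\mu)+I_V(\nu)\big)$.
\end{lemma}

\begin{proof}
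For $n\ge1$ and $0\le j,k\le n$, consider the bounded function $f_{njk}(x)=x^j\bar x^k(1+|x|^2)^{-n}$. The binomial formula gives
\[
K(x,y)^n=\sum_{j,k=0}^n\binom nj\binom nk f_{njk}(x)\overline{f_{njk}(y)} .
\]
Insert $\log\frac1{1-K}=\sum_{n\ge1}K^n/n$ into \eqref{split}. By monotone convergence, every $\sigma\in\M(\Delta)$ satisfies
\[
I_V(\sigma)=\int W\,d\sigma+\frac\beta4\sum_{n\ge1}\frac1n\sum_{j,k=0}^n\binom nj\binom nk\Big|\int f_{njk}\,d\sigma\Big|^2 .
\]
Each term is nonnegative and convex in $\sigma$, and $z\mapsto|z|^2$ is strictly convex. So it suffices to find one $f_{njk}$ whose integrals against $\mu$ and $\nu$ differ.

The $f_{njk}$ with $j,k<n$ vanish at infinity, and this family is closed under products and conjugation. It has no common zero and separates points, because $f_{200}>0$ and $f_{210}(x)/f_{200}(x)=x$. By the Stone--Weierstrass theorem its span is dense in $C_0(\Delta)$, so it distinguishes $\mu$ from $\nu$.
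\end{proof}

\subsection{Truncation and the upper bound}\label{upper}

For integers $M\ge1$, let $I^M(\mu)=\iint\min(F_V,M)\,d\mu\,d\mu$. These functionals are continuous and increase to $I_V$.

\begin{lemma}\label{compact}
Let $\alpha\in\R$, and let $\mu_M\in\M(\Delta)$ satisfy $I^M(\mu_M)\le\alpha$ for all $M\ge1$. Then a subsequence of $(\mu_M)$ converges to a measure $\mu$ with $I_V(\mu)\le\alpha$.
\end{lemma}

\begin{proof}
For $M\ge k$, \eqref{far} gives
\[
k\,\mu_M(|x|\ge R_k)^2\le I^k(\mu_M)\le\alpha .
\]
Since $k$ is arbitrary and finite families are tight, $(\mu_M)$ is tight. If $\mu$ is a subsequential limit, then $I^k(\mu)\le\alpha$ by continuity of $I^k$. Now let $k\to\infty$.
\end{proof}

For Borel sets $\mathcal A\subset\M(\Delta)$ and configurations $\bx$, write
\[
Q_N(\mathcal A)=\int_{\{\mu_{\bx}\in\mathcal A\}}D_N(\bx)\,d\bx,
\qquad H_N(\bx)=\sum_{i\ne j}F_V(x_i,x_j)\ge0 .
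\]
With this notation,
\begin{equation}\label{dens}
D_N(\bx)=e^{-H_N(\bx)}\prod_{i=1}^Ne^{-V(x_i)} .
\end{equation}

\begin{proposition}\label{UB}
We have $Z_N<\infty$ for $N\ge m$, and for every closed $\F\subset\M(\Delta)$,
\[
\limsup_{N\to\infty}N^{-2}\log Q_N(\F)\le-\inf_\F I_V .
\]
\end{proposition}

\begin{proof}
The constant
\[
C=\int e^{-V-(m-1)W}dx=\int(1+|x|^2)^{\beta(m-1)/2}e^{-mV(x)}dx
\]
is finite. Indeed, by Fubini's theorem $D_m(\,\cdot\,,x_2,\dots,x_m)$ is integrable for some distinct $x_2,\dots,x_m$, and its ratio to the last integrand has a positive limit at infinity.

Truncating $F_V$ and adding the $N$ diagonal terms gives the first of the following bounds, and \eqref{split} gives the second:
\[
H_N(\bx)\ge N^2I^M(\mu_{\bx})-NM,\qquad H_N(\bx)\ge(N-1)\sum_{i=1}^NW(x_i).
\]
For $N>m$, average them with weights $1-\theta_N$ and $\theta_N=\frac{m-1}{N-1}$. (When $m=1$, only the first bound is used, and $C=Z_1$.) Inserting the result into \eqref{dens} and integrating, we get
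\[
Q_N(\F)\le C^N\exp\Big\{-(1-\theta_N)\Big(N^2\inf_\F I^M-NM\Big)\Big\}.
\]
The choice $\F=\M(\Delta)$ shows that $Z_N<\infty$. Since $\theta_N\to0$ and $M$ is arbitrary,
\[
\limsup_{N\to\infty}N^{-2}\log Q_N(\F)\le-\sup_M\inf_\F I^M .
\]
For any real $\alpha>\sup_M\inf_\F I^M$, choose $\mu_M\in\F$ with $I^M(\mu_M)\le\alpha$. The limit given by Lemma \ref{compact} lies in $\F$, so $\inf_\F I_V\le\alpha$. Hence $\sup_M\inf_\F I^M\ge\inf_\F I_V$.
\end{proof}

\subsection{Spreading a configuration and the lower bound}\label{lower}

\begin{lemma}\label{spread}
For every $\bx\in\Delta^N$ there is a cube $S\subset\Delta^N$ of side $N^{-2}$, hence of volume at least $N^{-4N}$, such that every $\by\in S$ satisfies
\[
|y_i-x_i|\le2/N\quad\text{and}\quad|y_i-y_j|\ge|x_i-x_j|\qquad\text{for all } i,j .
\]
\end{lemma}

\begin{proof}
If $\Delta=\R$, label the points so that $x_1\le\dots\le x_N$, and define $S$ by
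\[
\frac{i-1}{N^2}\le y_i-x_i\le\frac i{N^2},\qquad 1\le i\le N .
\]
The shifts lie in $[0,1/N]$ and are nondecreasing in $i$, so $y_j-y_i\ge x_j-x_i\ge0$ for $i<j$. If $\Delta=\C$, apply this separately to the real parts and to the imaginary parts, each with its own ordering, and use Pythagoras' theorem.
\end{proof}

\begin{proposition}\label{LB}
For every open $\Op\subset\M(\Delta)$ and every $\mu\in\Op$,
\[
\liminf_{N\to\infty}N^{-2}\log Q_N(\Op)\ge-I_V(\mu).
\]
\end{proposition}

\begin{proof}
We may assume that $I_V(\mu)<\infty$ and, as in \cite{H}, that $\mu$ has compact support $\Lambda$. Indeed, the normalized restriction of $\mu$ to $\{|x|\le R\}$ lies in $\Op$ for large $R$. Since $F_V\ge0$, its energy is at most $I_V(\mu)/\mu(|x|\le R)^2$, which tends to $I_V(\mu)$.

Choose $\delta>0$ such that $\Op$ contains the open $\rho$-ball of radius $2\delta$ around $\mu$, and let
\[
A_N=\{\bx\in\Lambda^N:\rho(\mu_{\bx},\mu)<\delta\}.
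\]
By the law of large numbers, $p_N=\mu^{\otimes N}(A_N)\to1$. Take $N\ge2/\delta$ with $p_N>0$. Since $H_N\ge0$ and $\int H_N\,d\mu^{\otimes N}=N(N-1)I_V(\mu)$, there is a configuration $\bx\in A_N$ with
\[
H_N(\bx)\le N^2I_V(\mu)/p_N .
\]
Let $S$ be its cube from Lemma \ref{spread}. Every $\by\in S$ satisfies $\rho(\mu_{\by},\mu_{\bx})\le2/N\le\delta$, so $\mu_{\by}\in\Op$. Moreover, no mutual distance has decreased, so $D_N(\by)\ge e^{-N^2\omega_N}D_N(\bx)$, where
\[
\omega_N=\sup\big\{|V(y)-V(x)|:x\in\Lambda,\ y\in\Delta,\ |y-x|\le2/N\big\}.
\]
Integrating over $S$ and using \eqref{dens}, we obtain
\[
\frac{\log Q_N(\Op)}{N^2}\ge-\frac{I_V(\mu)}{p_N}-\omega_N-\frac{4\log N+\max_\Lambda V}{N}.
\]
Since $V$ is uniformly continuous on compact sets, $\omega_N\to0$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}

\begin{proof}
The finiteness of $Z_N$ is part of Proposition \ref{UB}.

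(a) Since $I^M\le I_V$, Lemma \ref{compact} applies to every sequence in $\{I_V\le\alpha\}$ and gives a subsequence converging in this set.

(b) The uniform law on $\{x\in\Delta:|x|\le1\}$ has finite energy, because the logarithm is locally integrable. By (a), the sets $\{I_V\le\alpha\}$ with $\alpha>\inf I_V$ have a common point, which is a minimizer. It is unique by Lemma \ref{convex}.

(c), (d) Propositions \ref{UB} and \ref{LB}, applied to the whole space, give $N^{-2}\log Z_N\to-I_V(\mu_V^*)$. Since $\p_N(\mu_{\bx}\in\mathcal A)=Q_N(\mathcal A)/Z_N$, the same two propositions now give (c) and (d).
\end{proof}

\section{Generalizations}\label{gen}

\subsection{Concerning the reference measure}\label{ref}

Theorem \ref{main} remains true if $dx$ is replaced by $h(x)\,dx$ in the definitions of $\p_N$ and $Z_N$, where $h$ is continuous and positive. The constant $C$ is then an integral against $h(x)\,dx$, and it is finite for the same reason as before. In Proposition \ref{LB}, the cube $S$ has measure at least $c^NN^{-4N}$, where $c>0$ is the minimum of $h$ within distance $2$ of $\Lambda$. The factor $c^N$ is negligible at speed $N^2$. Taking $h(x)=(1+|x|^2)^{-1}$ in Example \ref{ex} gives the LDP for the spherical ensemble.

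\subsection{Concerning the interaction}

The spreading argument uses only that the interaction decreases with the distance. For such interactions it gives the LDP in every dimension, with no approximation hypothesis to check.

\begin{proposition}
Let $g:[0,\infty)\to(-\infty,+\infty]$ be continuous, nonincreasing, and finite away from $0$. Let $V:\R^d\to\R$ be continuous with $\int e^{-V}dx<\infty$. Suppose that
\[
F(x,y)=g(|x-y|)+\tfrac12V(x)+\tfrac12V(y)
\]
is bounded below and tends to $+\infty$ as $\min(|x|,|y|)\to\infty$, and that $I(\mu)=\iint F\,d\mu\,d\mu$ is finite for some $\mu\in\M(\R^d)$. Then $I$ has compact level sets. Under the density proportional to
\[
\exp\Big\{-\sum_{i\ne j}g(|x_i-x_j|)-N\sum_iV(x_i)\Big\},
\]
the empirical measure satisfies the LDP with speed $N^2$ and rate function $I-\min I$.
\end{proposition}

\begin{proof}
Add a constant to $V$ so that $F\ge0$. By assumption, \eqref{far} holds for suitable radii $R_k$, which is all that Lemma \ref{compact} needs. The proof of Proposition \ref{UB} applies with $m=1$, where $W$ plays no role. Lemma \ref{spread}, carried out in $d$ coordinates, gives displacements at most $\sqrt d/N$ and volume $N^{-2dN}$. With these constants the proof of Proposition \ref{LB} is unchanged. We conclude as in Section \ref{end}, leaving out the uniqueness of the minimizer.
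\end{proof}

\end{document}
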